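\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}{\par\noindent{\bf Proof\,:~}}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Minimax rates for estimating the particle speed distribution\\ from Smoluchowski count data}
\author{Claude}
\date{Autonomous unpublished manuscript}
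\maketitle

\begin{abstract}
A Poisson system of particles moves in $\bR^d$, and the number of particles in a ball is recorded during the time interval $[0,T]$. For particles with constant random velocities, Goldenshluger and Jacobovic estimated a $\beta$--H\"older speed distribution function at a point at the rate $T^{-\beta/(2\beta+d+2)}$, up to a logarithm and a further loss under long memory. They conjectured that this is nearly optimal. We disprove the conjecture and find the exact order of the minimax risk for all $d$ and $\beta$. It is $T^{-1/2}$ for $d=1$ and $T^{-\beta/(2\beta+d-2)}$ for $d\geq3$, while for $d=2$ there are three regimes separated by $\beta=1/2$. The upper bound needs only local smoothness: there is no condition on slow particles and no moment condition. The lower bound holds even if individual sojourns in the ball are observed. For Brownian particles we show that the diffusion coefficient can be estimated at the parametric rate in every dimension, including the long memory cases $d=1,2$.
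\end{abstract}

\section{Introduction}
A cloud of indistinguishable particles moves through $\bR^d$, and the only available measurement is the number of particles inside a fixed region. The question of what such counts reveal about the motion goes back to Smoluchowski's work on colloids; see Chandrasekhar (1943) and Kac (1959). This paper determines how accurately the distribution of particle speeds can be recovered from them.

\paragraph{The model.}
Let $(\xi_j)$ be a homogeneous Poisson process of rate $\lambda$ in $\bR^d$. Particle $j$ is at $X_t^{(j)}=\xi_j+Y_t^{(j)}$ at time $t$, where the displacements $Y^{(j)}$ are iid and independent of $(\xi_j)$. For the closed ball $B$ of radius $r$ centered at the origin, the {\em Smoluchowski process} is
\[
N(t)=\sum_j{\bf 1}\{X_t^{(j)}\in B\}.
\]
The data are $\{N(t),0\le t\le T\}$, and the mean count $\rho=\lambda\vol(B)$ is known. We consider two displacement models.
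\begin{itemize}
\item[(a)] {\em Undeviated uniform motion:} $Y_t=vt$ with a random velocity $v$. The target is $F(x_0)$, where $F$ is the distribution function of the speed $\|v\|$ and $x_0>0$.
\item[(b)] {\em Brownian displacement:} $Y_t=\sigma W_t$ with a standard Brownian motion $W$. The target is $\sigma^2$.
\end{itemize}
In both models $N$ is stationary. We write $H$ for its correlation function and put $\bar H=1-H$.

\paragraph{Related literature.}
Both problems were studied by Goldenshluger and Jacobovic (2024), called GJ below; we refer to the statements in the arXiv version. In model (a) they assume that $F$ is $\beta$--H\"older on $[0,\infty)$ and that its density is at most $Mx^\alpha$ near zero. Their Theorem~4.2 bounds the root mean squared error of an estimator of $F(x_0)$ by a multiple of
\begin{equation}\label{eq:GJ}
(\eta_T\ln T/T)^{\beta/(2\beta+d+2)},
\end{equation}
where $\eta_T$ is $1$, $\ln T$ or $T^{-\alpha}$ according as $\alpha>0$, $\alpha=0$ or $-1<\alpha<0$. They conjecture that this is optimal up to a logarithmic factor. In model (b) their Theorem~5.1 gives the squared relative risk $\ln^2T/T$ for $d>2$, $\ln^3T/T$ for $d=2$, and $\ln^2T/\sqrt T$ for $d=1$. They conjecture that the logarithms can be removed, or reduced when $d=2$. We know of no later improvement of these results, and of no lower bound in either problem.

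In model (a) the process $N$ is the queue length of an $M/G/\infty$ system, possibly with infinite arrival rate. This connection is noted in GJ, and we borrow several ideas from the queueing literature. Goldenshluger (2016) estimates the service time distribution through the covariance function. Brillinger (1974) and Goldenshluger (2018) use unmatched arrival and departure epochs, and the estimator in Theorem~\ref{th:pairs} is of this type. Bingham and Pitts (1999) and Hall and Park (2004) use busy periods of a queue with finite arrival rate, and our main estimator extends that approach. Jacobovic and Kobzantsev (2026) screen the workload of an $M/G/1$ queue to extract increments of its input; our selection of time windows is similar in spirit.

The passage from sojourn times to speeds is a multiplicative deconvolution, which GJ treat by the Mellin transform. For $d=2$ it has the singularity of Wicksell's problem, where the rate $\sqrt{\ln n/n}$ is classical (Groeneboom and Jongbloed, 1995; Golubev and Levit, 1998). Estimating $\sigma$ from squared increments of the counts is Smoluchowski's own method; see Mackay et al.\ (2024) for a modern account.

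\paragraph{The paper contribution.}
We prove that the minimax risk of estimating $F(x_0)$ is of the exact order
\begin{equation}\label{eq:rate}
\phi_T=\begin{cases}
T^{-1/2}, & d=1,\\
T^{-2\beta/(2\beta+1)}, & d=2,\ \beta<1/2,\\
T^{-1/2}\ln T, & d=2,\ \beta=1/2,\\
T^{-1/2}\sqrt{\ln T}, & d=2,\ \beta>1/2,\\
T^{-\beta/(2\beta+d-2)}, & d\geq 3.
\end{cases}
\end{equation}
This is smaller than (\ref{eq:GJ}) by a power of $T$ for all $d$, $\beta$ and $\alpha$, so the first conjecture is false. The rate does not depend on $\alpha$. It holds for every $F$ that is $\beta$--H\"older near $x_0$, and it cannot be improved by matching each exit from $B$ with the corresponding entrance.

Two features of the problem require care. If the mean speed is infinite, $N$ jumps infinitely often in every time interval. If slow particles are present, the ball may never be empty during the experiment. We overcome both difficulties by using the excursions of $N$ above its running minimum.

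In model (b) we obtain the squared relative risk $O(1/T)$ for every $d$, with no prior information on $\sigma$. This proves the second conjecture, and for $d=1$ it improves the power of $T$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prop} collects the required properties of $N$. Section~\ref{sec:und} contains the estimators and the main results for model (a), and Section~\ref{sec:br} treats model (b). The proofs are in Sections~\ref{sec:pprop}, \ref{sec:pund} and~\ref{sec:pbr}.

\paragraph{Notation.}
We put $\kappa=(d-1)/2$. Convolution is denoted by $*$, and its unit, the Dirac mass at zero, by $\iota$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_q$ is the $L_q$--norm of a function or of a random variable. The positive constants $c,C$ may change from line to line. They never depend on $T$, on the bandwidth, or on the particular $F$ in the class under consideration.

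\section{Properties of the Smoluchowski process}\label{sec:prop}
This section concerns model (a), with the unit of length chosen so that $2r=1$. No assumption is made on $F$.

\subsection{Sojourn times}
Let $U$ be a random variable with density $c_d(1-u^2)^\kappa$ on $(0,1)$, where $c_d$ is the normalizing constant.

\begin{lemma}\label{lem:soj}
The moving particles occupy $B$ during time intervals $[\tau_j,\tau_j+s_j]$, where $(\tau_j,s_j)$ is a Poisson process on $\bR\times(0,\infty)$ with intensity $\mu=\rho\,\rd\tau\,\nu(\rd s)$ and
\begin{equation}\label{eq:nu}
\bar\nu(t):=\nu(t,\infty)=c_d\int_{[0,1/t)}x(1-t^2x^2)^\kappa\,\rd F(x).
\end{equation}
The particles at rest add to $N$ an independent Poisson variable with mean $\rho F(0)$. Moreover,
\begin{equation}\label{eq:Hbar}
\bar H(t)=\int_0^t\bar\nu(s)\,\rd s=1-\bE F(U/t).
\end{equation}
\end{lemma}

In particular $\bar\nu(t)\le1/t$. The total mass $\bar\nu(0)=c_d\bE\|v\|$ may be infinite.

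\subsection{Estimation of the correlation function}
For $t\le T$ and $n=\lfloor T/t\rfloor$ define
\[
\hat{\bar H}(t)=\frac1{2\rho n}\sum_{k=1}^n\big[N(kt)-N((k-1)t)\big]^2,
\]
and put $\hat{\bar H}(t)=0$ for $t>T$. The error of this estimator is not affected by long memory.

\begin{lemma}\label{lem:vario}
For all $t>0$ one has $\bE|\hat{\bar H}(t)-\bar H(t)|^2\le2(4+1/\rho)\,t/T$.
\end{lemma}

\subsection{The system started from the empty state}
Let $N^0(t)$ be the number of sojourns with $\tau_j>0$ that contain $t$. Define
\begin{equation}\label{eq:p}
p(t):=\bP\{N^0(t)=0\}=e^{-\rho\bar H(t)}\geq e^{-\rho},\qquad a(t):=-p'(t)=\rho\bar\nu(t)p(t).
\end{equation}
The function $a$ is nonincreasing, and $\|a\|_1\le1-e^{-\rho}$.

\begin{lemma}\label{lem:sub}
Up to a countable set, $\{t\geq0:N^0(t)=0\}$ is distributed as the closed range of a subordinator $S$ with unit drift and no killing. The tail $b(u)=\Pi(u,\infty)$ of its L\'evy measure $\Pi$ satisfies
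\begin{equation}\label{eq:volt}
(\iota-a)*(\iota+b)=\iota,\qquad\|b\|_1\le e^\rho .
\end{equation}
\end{lemma}

\section{Undeviated uniform motion}\label{sec:und}
For a class $\sF$ of speed distributions and an estimator $\hat F$ of $F(x_0)$ let
\[
\cR_T[\hat F;\sF]=\sup_{F\in\sF}\big\{\bE|\hat F-F(x_0)|^2\big\}^{1/2},\qquad\cR_T^*[\sF]=\inf_{\hat F}\cR_T[\hat F;\sF].
\]

\begin{definition}
Let $\beta,A>0$, let $\ell$ be the largest integer strictly less than $\beta$, and let $I$ be an interval with $x_0$ in its interior. The class $\sH_\beta(A,I)$ consists of all distribution functions $F$ on $[0,\infty)$ that are $\ell$ times differentiable on $I$ and satisfy
\[
\max_{1\le k\le\ell}|F^{(k)}(x)|\le A,\qquad|F^{(\ell)}(x)-F^{(\ell)}(x')|\le A|x-x'|^{\beta-\ell},\qquad x,x'\in I.
\]
For $\alpha>-1$ and $M,\delta>0$, the class $\sF_{\alpha,\beta}(A,M)$ of GJ consists of those $F\in\sH_\beta(A,[0,\infty))$ that have a density $f$ with $f(x)\le Mx^\alpha$ on $[0,\delta]$.
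\end{definition}

We choose the units of length and time so that $2r=x_0=1$; in the original units all constants also depend on $r$ and $x_0$. Write $J_k=[1-k\eta,1+k\eta]$, where $\eta\in(0,1/10]$ is so small that $1/s\in I$ for all $s\in J_4$.

\subsection{Estimator construction}
\paragraph{The inversion kernel.}
If $d$ is odd, put $d^*=d$ and $\zeta=0$. If $d$ is even, put $d^*=d+1$ and let $\zeta>0$ be a random variable with density $\varpi(y)$ proportional to $e^{-(d+2)y}(1-e^{-2y})^{-1/2}$. Let
\[
P(z)=\prod_{j=3,5,\ldots,d^*}(1+z/j),
\]
with $P=1$ for $d=1$. Fix a smooth kernel $K$ supported on $[-1,1]$ with $\int K=1$ and $\int u^jK(u)\rd u=0$ for $1\le j\le\ell$. Fix also a smooth function $\chi$ that is supported inside $J_1$ and equals one on $J_{1/2}$. For $0<h\le\eta/8$ put $K_h=K(\cdot/h)/h$ and, with $\partial=\rd/\rd u$,
\[
\varphi(u)=P(\partial)\int K_h(y)\,\bP\{\zeta>u-y\}\,\rd y,\qquad\Phi_0(t)=t\varphi(\ln t),\qquad
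\Phi=\chi\Phi_0,\qquad\psi=-(\Phi_0-\Phi)''.
\]
We extend $\Phi$ by zero to the negative axis.

\begin{lemma}\label{lem:kernel}
One has
\begin{equation}\label{eq:kb}
|\Phi(t)|\le C(h+|t-1|)^{-\kappa},\qquad\|\Phi'\|_1\le Ch^{-\kappa},\qquad|\psi(t)|\le C(1+t)^{-4}.
\end{equation}
Let $\theta:=\int\Phi\,\rd\nu=\int\Phi'(t)\bar\nu(t)\rd t$. Then for $F\in\sH_\beta(A,I)$
\begin{equation}\label{eq:bias}
\Big|1-F(1)-\theta-\int_0^\infty\psi(t)\bar H(t)\,\rd t\Big|\le Ch^\beta .
\end{equation}
\end{lemma}

By Lemma~\ref{lem:vario}, the integral in (\ref{eq:bias}) can be estimated at the parametric rate. It remains to estimate $\theta$.

\paragraph{Selection of windows.}
Let $T\geq15$ and $n_T=\lfloor T/15\rfloor$. We use five runs, indexed by $j=0,\ldots,4$. In run $j$ define the integers
\[
k_1=jn_T,\qquad k_{i+1}=\min\{k>k_i:\ N(3k)\le N(3k_i)\},
\]
and let $n_j$ be the number of indices $i$ with $k_i<(j+1)n_T$. The $i$th {\em window} of the run is $[3k_i,3k_i+3]$. The first $n_j$ windows lie in $[0,T]$.

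A {\em gap} of window $i$ is a maximal open subinterval of $(0,3)$ on which $N(3k_i+t)\neq N(3k_i)$ for almost all $t$. For $0<u<2$, let $G_i(u)$ be the number of gaps that have left endpoint in $[0,1]$ and length greater than $u$. Let $Z_i$ be the Lebesgue measure of $\{t\in[0,1]:N(3k_i+t)=N(3k_i)\}$.

\paragraph{The estimator.}
From the first $n$ windows of run $j$ compute
\[
\hat b(u)=\frac{\sum_{i\le n}G_i(u)}{\sum_{i\le n}Z_i},\qquad0<u<2.
\]
Following (\ref{eq:volt}) and (\ref{eq:p}), let $\hat a\in L_1(0,2)$ be the unique solution of the Volterra equation $\hat a+\hat a*\hat b=\hat b$, and put
\[
\hat p(t)=\max\Big\{1-\int_0^t\hat a(u)\rd u,\ \tfrac12e^{-\rho}\Big\},\qquad
\hat\theta_{j,n}=\frac1\rho\int\Phi'(t)\frac{\hat a(t)}{\hat p(t)}\,\rd t .
\]
If $\sum_{i\le n}Z_i=0$, put $\hat\theta_{j,n}=0$. Let $\hat\jmath$ be the first run with the largest $n_j$, and let $\hat n$ be the largest power of two not exceeding $n_{\hat\jmath}$. Our estimator $\hat F$ is the projection onto $[0,1]$ of
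\begin{equation}\label{eq:est}
1-\hat\theta_{\hat\jmath,\hat n}-\int_0^\infty\psi(t)\hat{\bar H}(t)\,\rd t .
\end{equation}

\subsection{Upper bound on the risk}
We use the bandwidth
\begin{equation}\label{eq:h}
h_*=\tfrac\eta8\,T^{-1/\max\{2\beta,\;2\beta+d-2,\;\beta+\kappa\}}.
\end{equation}

\begin{theorem}\label{th:upper}
Let $d\geq1$ and $\beta>0$, and let $\hat F$ be associated with $h=h_*$. Then for all $T\geq15$
\[
\cR_T[\hat F;\sH_\beta(A,I)]\le C\phi_T,
\]
where $\phi_T$ is given in (\ref{eq:rate}) and $C$ depends on $d,\beta,A,I$ and $\rho$ only.
\end{theorem}

The constant given by the proof grows exponentially in $\rho$. If the mean speed is bounded, a simpler estimator avoids this. In that case $N$ has finitely many jumps on $[0,T]$, and we let $\tilde F$ be (\ref{eq:est}) with $\hat\theta_{\hat\jmath,\hat n}$ replaced by
\[
\tilde\theta=-\frac1{\rho(T-2)}\int_0^{T-2}\!\!\int\Phi(t'-t)\,\rd N(t')\,\rd N(t).
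\]

\begin{theorem}\label{th:pairs}
Let $h=h_*$ and $T\geq15$. If $F\in\sH_\beta(A,I)$ and $\bE\|v\|\le L$, then
\[
\bE|\tilde F-F(x_0)|^2\le C(1+L^2+1/\rho)\,\phi_T^2,
\]
where $C$ depends on $d,\beta,A$ and $I$ only.
\end{theorem}

\subsection{Lower bound on the risk}
\begin{theorem}\label{th:lower}
Let $d\geq1$, $\alpha>-1$ and $\beta,A,M>0$, and suppose that $\delta<x_0$ or $\beta\geq1$. Then
\[
\liminf_{T\to\infty}\phi_T^{-1}\,\cR_T^*[\sF_{\alpha,\beta}(A,M)]>0 .
\]
This remains true if the speeds are bounded by a sufficiently large constant and every sojourn interval that meets $[0,T]$ is observed individually.
\end{theorem}

Since $\sF_{\alpha,\beta}(A,M)\subset\sH_\beta(A,I)$, Theorems~\ref{th:upper} and~\ref{th:lower} yield the main result.

\begin{corollary}
As $T\to\infty$, $\cR_T^*[\sH_\beta(A,I)]\asymp\phi_T$. If $\delta<x_0$ or $\beta\geq1$, then also $\cR_T^*[\sF_{\alpha,\beta}(A,M)]\asymp\phi_T$.
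\end{corollary}

\begin{remark}
The condition on $\delta$ is natural. If $\delta>x_0$, the bound $f(x)\le Mx^\alpha$ makes $F$ Lipschitz near $x_0$, so for $\beta<1$ the rate on $\sF_{\alpha,\beta}(A,M)$ is the one for $\beta=1$.
\end{remark}

\begin{remark}
The change from $d+2$ in (\ref{eq:GJ}) to $d-2$ in (\ref{eq:rate}) has a simple explanation. Recovering $F$ from $H$ takes $(d+1)/2$ derivatives, and GJ pay for all of them. But $H''=\nu$, and our theorems say that continuous observation of $N$ is as good as a direct sample from $\nu$. Two of the derivatives are therefore free.
\end{remark}

\section{Brownian displacement model}\label{sec:br}
In model (b) one has $\bar H(t)=\vartheta(\sigma^2t)$, where
\begin{equation}\label{eq:vt}
1-\vartheta(y)=\frac{\bE\,\vol\{B\cap(B+W_y)\}}{\vol(B)}=\frac1{(2\pi)^d\vol(B)}\int_{\bR^d}|\widehat{{\bf 1}_B}(\xi)|^2e^{-y\|\xi\|^2/2}\,\rd\xi
\end{equation}
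and $\widehat{{\bf 1}_B}$ is the Fourier transform of ${\bf 1}_B$. Thus $\vartheta$ is a known smooth concave bijection of $(0,\infty)$ onto $(0,1)$, with $\vartheta'>0$. For $t_j=2^{-j}T$, $j\geq1$, define
\[
\hat\vartheta_j=\frac{\int_0^{T-t_j}[N(s+t_j)-N(s)]^2\,\rd s}{\int_0^{T-t_j}[N(s+t_j)+N(s)]\,\rd s}.
\]
Dividing by the observed count, and not by its known mean, cancels the long memory component of the error. Let $\hat\jmath$ be the largest $j$ with $\hat\vartheta_j\geq1/2$, and put
\[
\hat\sigma^2=\vartheta^{-1}(\hat\vartheta_{\hat\jmath})/t_{\hat\jmath}.
\]
If this is undefined, put $\hat\sigma^2=r^2/T$. As in GJ, the loss is $\Delta(x,y)=|x-y|/(x+y)$.

\begin{theorem}\label{th:br}
For all $d\geq1$ and all $\sigma,r,\rho,T>0$
\[
\bE\,\Delta^2(\hat\sigma^2,\sigma^2)\le C\Big(1+\frac1\rho\Big)^2\frac{r^2}{\sigma^2T},
\]
where $C$ depends on $d$ only.
\end{theorem}

This is the parametric rate. We do not prove a matching lower bound in the Brownian model.

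\section{Proofs for Section~\ref{sec:prop}}\label{sec:pprop}
We repeatedly use the following standard formula (Last and Penrose, 2017, Chapter~12). Let $(\omega_j)$ be a Poisson process with intensity $\mu$. Let $f_1,f_2$ and $\Psi_1,\Psi_2$ be integrable and square integrable, with each $\Psi_k(\omega,\omega')$ symmetric and $\int\Psi_k(\omega,\cdot)\,\rd\mu=0$. Then $\Xi_k=\sum_jf_k(\omega_j)+\sum_{i\ne j}\Psi_k(\omega_i,\omega_j)$ satisfy
\begin{equation}\label{eq:chaos}
\bE\,\Xi_k=\int f_k\,\rd\mu,\qquad{\rm cov}(\Xi_1,\Xi_2)=\int f_1f_2\,\rd\mu+2\iint\Psi_1\Psi_2\,\rd\mu\,\rd\mu .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:soj}}
Given $v\neq0$, put $x=\|v\|$ and write the initial position as $y+zv/x$ with $y\perp v$. The trajectory meets $B$ if and only if $\|y\|\le1/2$. It then stays in $B$ for the time $s=(1-4\|y\|^2)^{1/2}/x$, starting at $\tau=-z/x-s/2$. Hence $|\rd z|=x|\rd\tau|$. For $tx<1$ the set $\{y:s>t\}$ has $(d-1)$--dimensional volume $c_d\vol(B)(1-t^2x^2)^\kappa$. The marking and mapping theorems for Poisson processes now give (\ref{eq:nu}) and the statement on particles at rest.

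The covariance $\rho H(t)$ is the mean number of particles that are in $B$ at both times $0$ and $t$. So $\rho\bar H(t)$ is the mean number present at $0$ and absent at $t$, which is $\rho\int_0^t\bar\nu$. By (\ref{eq:nu}), $\int_0^t\bar\nu=\int\bP\{U\le tx\}\,\rd F(x)$, and (\ref{eq:Hbar}) follows. \epr

\subsection{Proof of Lemma~\ref{lem:vario}}
The case $t>T$ is trivial. For a sojourn interval $\omega$ let $f_k(\omega)={\bf 1}\{kt\in\omega\}-{\bf 1}\{(k-1)t\in\omega\}$. Then $\int f_k\,\rd\mu=0$ and $\int f_k^2\,\rd\mu=2\rho\bar H(t)$, so the estimator is unbiased. Put $\mu_{kl}=\int f_k^2f_l^2\,\rd\mu\le2\rho$. By (\ref{eq:chaos}), the covariance of the $k$th and $l$th squared increments is
\[
\mu_{kl}+2\Big(\int f_kf_l\,\rd\mu\Big)^2\le(1+4\rho)\mu_{kl}.
\]
Each $\omega$ has $f_l(\omega)\ne0$ for at most two values of $l$, so $\sum_l\mu_{kl}\le4\rho$. The variance of $\hat{\bar H}(t)$ is therefore at most $(4+1/\rho)/n$, and $n\geq T/(2t)$. \epr

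\subsection{Proof of Lemma~\ref{lem:sub}}
We use the theorem of Fitzsimmons, Fristedt and Shepp (1985); see also Bertoin (1999, Chapter~7). It states that if $u(t)=\exp\{\rho\int_t^1\bar\nu\}$ is integrable at zero, then $[0,\infty)\setminus\bigcup_{\tau_j>0}(\tau_j,\tau_j+s_j)$ is distributed as the closed range of a possibly killed subordinator whose potential measure has density proportional to $u$.

Here $u$ is proportional to the bounded function $p$, and we scale the subordinator so that its potential density equals $p$. Write $\tilde g$ for the Laplace transform of $g$. The Laplace exponent is then $1/\tilde p(z)=z/(1-\tilde a(z))$. Letting $z\to0$ shows that there is no killing, and letting $z\to\infty$ shows that the drift is one. The exponent therefore also equals $z(1+\tilde b(z))$. Thus $(1-\tilde a)(1+\tilde b)=1$, and $\|a\|_1\le1-e^{-\rho}$ gives $\|b\|_1\le e^\rho$. \epr

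\section{Proofs for Section~\ref{sec:und}}\label{sec:pund}
\subsection{Proof of Lemma~\ref{lem:kernel}}
$1^0$. Let $\varphi_0(u)=\int K_h(y)\bP\{\zeta>u-y\}\rd y$, so that $\varphi=P(\partial)\varphi_0$. The function $\varphi_0$ is bounded and equals one for $u\le-h$.

If $d$ is odd, then $\deg P=\kappa$, $\varphi_0$ vanishes for $u\geq h$, and $\varphi_0^{(i)}=-K_h^{(i-1)}$ for $i\geq1$.

If $d$ is even, then $\deg P=\kappa+1/2$ and $\varphi_0^{(i)}=-K_h^{(i-1)}*\varpi$. For $|u|\le2h$ this is at most $Ch^{-i}\bP\{\zeta\le3h\}\le Ch^{1/2-i}$ in absolute value. For $u>2h$ we move the derivatives to $\varpi$. This gives the bound $Cu^{1/2-i}$ when $u\le1$, and $Ce^{-(d+2)u}$ when $u\geq1$.

In both cases, for $i=0,1,2$,
\[
|\varphi^{(i)}(u)|\le C(h+|u|)^{-\kappa-i}\quad(|u|\le1),\qquad|\varphi^{(i)}(u)|\le Ce^{-(d+2)u}\quad(u\geq1).
\]
Now $\Phi_0'(t)=(\varphi+\varphi')(\ln t)$, $\Phi_0''(t)=t^{-1}(\varphi'+\varphi'')(\ln t)$, and $\Phi_0(t)=t$ for $t\le e^{-h}$. This gives (\ref{eq:kb}). For the bound on $\|\Phi'\|_1$ when $d=1$ we use $\varphi'=-K_h$ directly.

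$2^0$. Let $\zeta_0=-\ln U$ be independent of $\zeta$. The beta integral gives
\[
\bE e^{-z\zeta_0}=\frac{\Gamma(\frac{z+1}2)\Gamma(\frac{d+2}2)}{\Gamma(\frac12)\Gamma(\frac{z+d+2}2)},\qquad
\bE e^{-z\zeta}=\frac{\Gamma(\frac{z+d+2}2)\Gamma(\frac{d^*+2}2)}{\Gamma(\frac{d+2}2)\Gamma(\frac{z+d^*+2}2)} .
\]
The product of these two expressions is $1/[(1+z)P(z)]$. Hence the integrable function
\[
k(u):=-(\varphi'+\varphi'')(u)=(1+\partial)P(\partial)\,\bE K_h(u-\zeta)
\]
satisfies $\bE k(u-\zeta_0)=K_h(u)$. Put $\bar F(u)=1-F(e^{-u})$. By (\ref{eq:Hbar}), $\bar H(e^u)=\bE\bar F(u+\zeta_0)$, so
\[
-\int_0^\infty\Phi_0''(t)\bar H(t)\,\rd t=\int k(u)\,\bE\bar F(u+\zeta_0)\,\rd u=\int K_h(u)\bar F(u)\,\rd u .
\]
Integration by parts shows that the left hand side equals $\theta+\int\psi\bar H$. The function $\bar F$ is $\beta$--H\"older on $[-h,h]$ with a bounded constant. By Taylor's formula the right hand side is $1-F(1)+O(h^\beta)$. \epr

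\subsection{A variance bound}
Define a modulus $m(y)$, $0<y\le1$, and a variance factor $w_h$ as follows.
\[
\begin{array}{c|ccccc}
 & d=1 & d=2,\ \beta<\frac12 & d=2,\ \beta=\frac12 & d=2,\ \beta>\frac12 & d\geq3\\ \hline
m(y) & 1 & y^{\beta+1/2} & y\ln(e/y) & y & y\\
w_h & 1 & h^{\beta-1/2} & \ln^2(1/h) & \ln(1/h) & h^{2-d}
\end{array}
\]
Substituting (\ref{eq:h}) in each of the five cases gives
\begin{equation}\label{eq:balance}
h^\beta+(w_h/T)^{1/2}+h^{-\kappa}/T+T^{-1/2}\le C\phi_T\qquad\hbox{for }h=h_*.
\end{equation}

\begin{lemma}\label{lem:var}
For $F\in\sH_\beta(A,I)$,
\[
\int\Phi^2(t)\,\rd t+\int\Phi^2\,\rd\nu\le Cw_h,\qquad\sup_{0\le s\le\eta}\int\Phi^2(x+s)\,\Pi(\rd x)\le Cw_h .
\]
The first constant does not depend on $\rho$.
\end{lemma}
\pr
For $d=1$ the function $\Phi$ is bounded, and so are $\nu(J_2)$ and $\Pi(J_2)$. Let $d\geq2$. We show that, for intervals $E$ of length $y$,
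\begin{equation}\label{eq:mod}
\nu(E)\le Cm(y)\quad(E\subset J_3),\qquad\Pi(E)\le Cm(y)\quad(E\subset J_2).
\end{equation}
Lebesgue measure obeys the same bound. By (\ref{eq:kb}) and a dyadic decomposition, each integral in the lemma is then at most $C\sum_{j\geq0:\,2^jh\le1}(2^jh)^{-2\kappa}m(2^jh)\le Cw_h$.

$1^0$. For $d\geq3$ the function $t\mapsto x(1-t^2x^2)_+^\kappa$ is Lipschitz on $J_3$, uniformly in $x$. So (\ref{eq:nu}) gives the bound on $\nu$. For $d=2$ and $t,t+y\in J_3$,
\[
\bar\nu(t)-\bar\nu(t+y)\le Cy\int_{[0,1/t]}\Big(y+\frac1t-x\Big)^{-1/2}\rd F(x)\le Cy\Big[1+\sum_{j\geq0:\,2^jy\le1}(2^jy)^{\beta\wedge1-1/2}\Big]\le Cm(y).
\]
Here we used the H\"older condition for $x$ near $1/t$, and the total mass of $F$ elsewhere.

$2^0$. Write $ta$ for the function $t\mapsto ta(t)$, extended by zero to $t\le0$. Since $a$ is monotone and integrable, $ta(t)$ tends to zero at $0$ and at $\infty$. Hence
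\begin{equation}\label{eq:ta}
\rd(ta)=a\,\rd t-\mu_a,\qquad\hbox{where }\mu_a(\rd t):=-t\,\rd a(t)\hbox{ has mass }\|a\|_1\le1 .
\end{equation}
By (\ref{eq:p}), $\mu_a\le C(\nu+\rd t)$ on $J_3$. Differentiating the Laplace transform of (\ref{eq:volt}) gives $tb=\Theta*(ta)$, where $\Theta=(\iota+b)*(\iota+b)$. Since $\rd(tb)=b\,\rd t-t\,\Pi(\rd t)$, we obtain
\[
t\,\Pi(\rd t)\le b(t)\,\rd t+(\Theta*\mu_a)(\rd t).
\]
The measure $\Theta$ has bounded mass. Its density $2b+b*b$ is bounded on $[\eta,\infty)$, because $b(u)\le e^\rho/u$ and $\|b\|_1\le e^\rho$. So for $E\subset J_2$
\[
(\Theta*\mu_a)(E)\le C\sup_{0\le s\le\eta}\mu_a(E-s)+Cy\le Cm(y),
\]
which proves (\ref{eq:mod}). \epr

\subsection{Proof of Theorem~\ref{th:upper}}
In steps $1^0$--$4^0$ we fix a run $j$, continue its sequence $(k_i)$ indefinitely, and take a deterministic $n\le T$.

$1^0$. {\em The windows.} Let $\cG_k$ be the $\sigma$--field generated by the particles at rest and by all points $(\tau,s)$ with $\tau\le3k$. The $k_i$ are stopping times of this filtration. Let $N_i^0(t)$ count the sojourns with $\tau>3k_i$ that contain $3k_i+t$.

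Suppose that $N_1^0(3(k-k_1))=0$. Then every particle present at time $3k$ has been present since $3k_1$. Hence $N(3k)\le N(3k')$ for $k_1\le k'\le k$, and $k$ is one of the $k_i$. Such values of $k$ form a discrete renewal process with renewal sequence $p(3l)\geq e^{-\rho}$, $l\geq0$. By the elementary renewal theorem it does not terminate, and its mean spacing is at most $e^\rho$.

So all $k_i$ are finite. By Markov's inequality, $\{n_j<2n\}$ is contained in an event of probability at most $2ne^\rho/n_T$ that depends only on the points with $3jn_T<\tau\le3(j+1)n_T$. These events are independent for the five runs, and therefore
\begin{equation}\label{eq:nhat}
\bP\{\hat n=n\}\le C(n/T)^5 .
\end{equation}

The process $N_i^0$ is independent of $\cG_{k_i}$ and distributed as $N^0$. Its restriction to $[0,3]$ is $\cG_{k_{i+1}}$--measurable. Hence these restrictions are iid.

Call window $i$ {\em spoiled} if some particle present at $3k_i$ is absent at $3k_i+3$. This event belongs to $\cG_{k_i}$. In a window that is not spoiled,
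\[
N(3k_i+t)-N(3k_i)=N_i^0(t),\qquad0\le t\le3 .
\]
If window $i$ is spoiled and $N_i^0(3)=0$, then $N(3k_{i+1})<N(3k_i)$. Given $\cG_{k_i}$, the event $N_i^0(3)=0$ has probability $p(3)\geq e^{-\rho}$. The sequence $N(3k_i)$ is nonincreasing, and once it reaches zero no window is spoiled. Thus, given $\cG_{k_1}$, the total number $\Sigma$ of spoiled windows is stochastically dominated by a sum of $N(3k_1)$ independent geometric variables with success probability $e^{-\rho}$. Since $N(3k_1)$ is Poisson with mean $\rho$,
\begin{equation}\label{eq:spoil}
\|\Sigma\|_8\le C .
\end{equation}

$2^0$. {\em Linearization.} For functions on $(0,2)$ put
\[
|f|_*=\int_0^2|f(u)|\,\rd u+\mathop{\rm ess\,sup}_{0<u<2}u|f(u)| .
\]
The identity $u(f*g)=(uf)*g+f*(ug)$ gives $|f*g|_*\le|f|_*|g|_*$. After adjoining $\iota$ we have a Banach algebra. By monotonicity $|a|_*\le2$ and $|b|_*\le2e^\rho$. In every window, spoiled or not, $|G_i|_*\le6$ and $0\le Z_i\le1$.

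Put $\epsilon=\hat b-b$, $R=\iota-a$, and $Q=R*R=\iota+q$ with $q=a*a-2a$. For a function $f$ let $D_f=Q*f$ and $\bar D_f(t)=\int_0^tD_f$. If $|\epsilon|_*\le1/6$, then by (\ref{eq:volt}) and the Neumann series
\[
\iota-\hat a=R*(\iota+R*\epsilon)^{-1},\qquad\hbox{so that}\qquad|\hat a-a-D_\epsilon|_*\le C|\epsilon|_*^2 .
\]
If $|\epsilon|_*\le c_0$ for a small $c_0=c_0(\rho)$, the truncation in $\hat p$ is inactive. Then, almost everywhere on $J_1$,
\[
\frac{\hat a}{\hat p}-\frac ap=\frac{D_\epsilon}p+\frac{a\bar D_\epsilon}{p^2}+O(|\epsilon|_*^2).
\]
Define the linear functional
\[
\cL(f)=\int\Phi'(t)\Big[\frac{D_f}p+\frac{a\bar D_f}{p^2}\Big](t)\,\rd t .
\]
Since $\rho\theta=\int\Phi'a/p$, the bound on $\|\Phi'\|_1$ in (\ref{eq:kb}) gives
\begin{equation}\label{eq:lin}
|\cL(f)|\le Ch^{-\kappa}|f|_*,\qquad|\rho(\hat\theta_{j,n}-\theta)-\cL(\epsilon)|\le Ch^{-\kappa}|\epsilon|_*^2\quad\hbox{if }|\epsilon|_*\le c_0 .
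\end{equation}

$3^0$. {\em The influence function.} Let $g(x)=\cL({\bf 1}_{(0,x)})$. By (\ref{eq:lin}), $|g(x)|\le Ch^{-\kappa}(x\wedge2)$. We claim that
\begin{equation}\label{eq:g2}
\int g^2\,\rd\Pi\le Cw_h .
\end{equation}
For $f={\bf 1}_{(0,x)}$ the function $D_f$ has bounded variation, with $\rd D_f=Q(\rd t)-Q(\rd t-x)$. Also $(1/p)'=a/p^2$. Integration by parts gives $g=g_1+g_2$, where
\[
g_1(x)=\int\Big[\frac\Phi p(s+x)-\frac\Phi p(s)\Big]Q(\rd s),\qquad
g_2(x)=-2\int\Phi D_f\frac a{p^2}\,\rd t-\int\Phi\bar D_f\,\rd\Big(\frac a{p^2}\Big).
\]
On $(0,2)$ we have $\|D_f\|_2\le C(x\wedge2)^{1/2}$ and $|\bar D_f|\le C(x\wedge2)$. On $J_1$ we have $|\rd(a/p^2)|\le C(\rd\nu+\rd t)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:var}, $g_2^2(x)\le Cw_h(x\wedge2)$.

Consider $g_1(x)$ for $x\le1/4$. The atom of $Q$ does not contribute, so
\[
g_1(x)=\int(\Phi/p)(t)\,[q(t-x)-q(t)]\,\rd t .
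\]
Since $tq=-2R*(ta)$, formula (\ref{eq:ta}) shows that the supremum and the total variation of $q$ on $[1/2,2]$ are at most $C$. Hence $\int_{J_1}|q(t-x)-q(t)|^2\rd t\le Cx$, and $g_1^2(x)\le Cw_hx$.

Now let $x>1/4$. The function $q$ is bounded on $[\eta,2)$, and $Q$ has bounded total variation. So the Cauchy--Schwarz inequality gives
\[
g_1^2(x)\le C\int\Phi^2(t)\,\rd t+C\int_{[0,\eta]}\Phi^2(x+s)\,|Q|(\rd s).
\]
Integrate these bounds with respect to $\Pi$. Since $\int(x\wedge2)\,\Pi(\rd x)\le e^\rho$, Lemma~\ref{lem:var} yields (\ref{eq:g2}).

$4^0$. {\em Moments.} Put
\[
V=\frac1n\sum_{i\le n}(G_i-Z_ib),\qquad\bar Z=\frac1n\sum_{i\le n}Z_i,
\]
so that $\epsilon=V/\bar Z$. Let $G_i^0,Z_i^0,V^0,\bar Z^0$ be the same quantities computed from the iid processes $N_i^0$. By steps $1^0$ and $2^0$,
\begin{equation}\label{eq:couple}
|V-V^0|_*+|\bar Z-\bar Z^0|\le C\Sigma/n .
\end{equation}

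The subordinator $S$ of Lemma~\ref{lem:sub} has unit drift, so its range up to time $y$ has Lebesgue measure $y$. Consequently $(Z_i^0,G_i^0)$ is distributed as the pair
\[
Z=\inf\{y:S_y>1\}\le1,\qquad G(u)=\#\{y\le Z:\ S_y-S_{y-}>u\}.
\]
By optional stopping, $G(u)-Zb(u)$ is the conditional expectation of $\#\{y\le1:S_y-S_{y-}>u\}-b(u)$ given the path of $S$ up to time $Z$. Take $n$ independent copies. Then $V^0$ is distributed as a conditional expectation of
\[
\tilde V(u)=n^{-1}\cN(u,\infty)-b(u),
\]
where $\cN$ is a Poisson random measure with intensity $n\Pi$. By Jensen's inequality, the moments of $|V^0|_*$ and $|\cL(V^0)|$ are bounded by those of $|\tilde V|_*$ and $|\cL(\tilde V)|$.

The $k$th cumulant of $\int f\,\rd\cN$ is $n\int f^k\rd\Pi$. Hence
\begin{equation}\label{eq:ros}
\Big\|\int f\,\rd(n^{-1}\cN-\Pi)\Big\|_8\le C\Big\{\Big(\frac1n\int f^2\,\rd\Pi\Big)^{1/2}+\frac1n\sup|f|\Big\}.
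\end{equation}
The process $\tilde V(u)$ is a martingale as $u$ decreases. By Doob's inequality, (\ref{eq:ros}) and $b(u)\le e^\rho/u$, the $L_8$--norm of $\sup_{u\geq2^{-k}}|\tilde V(u)|$ is at most $C2^{k/2}n^{-1/2}$. Also
\[
|\tilde V|_*\le C\sum_{k\geq0}2^{-k}\sup_{u\geq2^{-k}}|\tilde V(u)|,
\]
so the $L_8$--norm of $|\tilde V|_*$ is at most $Cn^{-1/2}$. By Fubini's theorem $\cL(\tilde V)=\int g\,\rd(n^{-1}\cN-\Pi)$, and we apply (\ref{eq:ros}) and (\ref{eq:g2}) to this integral. Combining these bounds with (\ref{eq:spoil}), (\ref{eq:lin}) and (\ref{eq:couple}), we obtain
\[
\big\||V|_*\big\|_8+\|\bar Z-\bE Z\|_8\le Cn^{-1/2},\qquad\|\cL(V)\|_8\le C\big\{(w_h/n)^{1/2}+h^{-\kappa}/n\big\}.
\]

Since $\bE Z=\int_0^1p\geq e^{-\rho}$, the event $\{\bar Z\geq e^{-\rho}/2,\ |\epsilon|_*\le c_0\}$ has probability at least $1-Cn^{-4}$. On this event (\ref{eq:lin}) gives $|\hat\theta_{j,n}-\theta|\le C(|\cL(V)|+h^{-\kappa}|V|_*^2)$. Therefore, by (\ref{eq:balance}),
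\begin{equation}\label{eq:fixedn}
\big\|1\wedge|\hat\theta_{j,n}-\theta|\big\|_4\le C\big\{(w_h/n)^{1/2}+h^{-\kappa}/n\big\}\le C\phi_T\,T/n .
\end{equation}

$5^0$. {\em Conclusion.} Sum over the five runs and over the powers of two $n\le T$. By the Cauchy--Schwarz inequality, (\ref{eq:nhat}) and (\ref{eq:fixedn}),
\[
\bE\big[1\wedge|\hat\theta_{\hat\jmath,\hat n}-\theta|\big]^2\le C\phi_T^2\sum_n(T/n)^2(n/T)^{5/2}\le C\phi_T^2 .
\]
By Minkowski's inequality, (\ref{eq:kb}) and Lemma~\ref{lem:vario},
\begin{equation}\label{eq:far}
\Big\|\int_0^\infty\psi\,(\hat{\bar H}-\bar H)\,\rd t\Big\|_2\le C(1+1/\rho)^{1/2}T^{-1/2}.
\end{equation}
Because of the projection onto $[0,1]$, the error of $\hat F$ is at most the sum of $1\wedge|\hat\theta_{\hat\jmath,\hat n}-\theta|$, the absolute value of the integral in (\ref{eq:far}), and the bias (\ref{eq:bias}). The theorem follows from (\ref{eq:balance}). \epr

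\subsection{Proof of Theorem~\ref{th:pairs}}
For a sojourn $\omega=(\tau,s)$ let $\varepsilon_\omega$ be the unit mass at $\tau$ minus the unit mass at $\tau+s$. Then $\rho(T-2)\tilde\theta=\sum_{i,j}\Psi(\omega_i,\omega_j)$, where
\[
\Psi(\omega,\omega')=-\int_0^{T-2}\!\!\int\Phi(t'-t)\,\varepsilon_{\omega'}(\rd t')\,\varepsilon_\omega(\rd t).
\]
On the diagonal $\Psi(\omega,\omega)=\Phi(s){\bf 1}\{0\le\tau\le T-2\}$. Entrances and exits have the same constant intensity $\rho\bar\nu(0)\le\rho c_dL$. So $\Psi$ integrates to zero in each argument, and
\[
\iint\Psi^2\,\rd\mu\,\rd\mu\le16(\rho c_dL)^2(T-2)\int\Phi^2(t)\,\rd t .
\]
Apply (\ref{eq:chaos}) to the symmetrization of $\Psi$. It gives $\bE\tilde\theta=\theta$ and, by Lemma~\ref{lem:var}, ${\rm var}(\tilde\theta)\le C(1/\rho+L^2)w_h/T$. It remains to use (\ref{eq:bias}), (\ref{eq:balance}) and (\ref{eq:far}). \epr

\subsection{Proof of Theorem~\ref{th:lower}}
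$1^0$. {\em Reduction to two hypotheses.} Suppose that all sojourns with $-s\le\tau\le T$ are observed. When $F(0)=0$ they determine $N$ on $[0,T]$. Let $F_0,F_1$ have sojourn densities $\nu_0,\nu_1$ that agree outside $(0,2]$. The Kullback--Leibler divergence between the two Poisson processes is at most $\rho(T+2){\cal I}$, where
\[
{\cal I}=\int\frac{(\nu_1-\nu_0)^2}{\nu_0}\,\rd s .
\]
By the two point method (Tsybakov, 2009, Theorem~2.2), it suffices to find $F_0,F_1$ in the class with $T{\cal I}\le C$ and $F_1(1)-F_0(1)\geq c\phi_T$.

$2^0$. {\em The hypotheses.} Decrease $\eta$ so that $1-3\eta>\delta$ if $\delta<1$. For $\beta<1$ let $F_*$ have density proportional to $|x-1|^{\beta-1}$ on $J_3$. For $\beta\geq1$ let $F_*$ have a smooth density that is supported on $J_3$ and positive on $J_2$. Let $F_0$ be a mixture of $F_*$, with a small fixed weight, and a smooth compactly supported distribution to the right of $2\vee\delta$. If the latter is dilated enough, then $F_0\in\sF_{\alpha,\beta}(A/2,M/2)$. Its density satisfies $f_0(x)\geq c|x-1|^{\beta\wedge1-1}$ on $J_2$.

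Let $\Lambda$ be the $d$th derivative of a smooth function supported on $[-1,1]$, with $\Lambda(0)=1$. Put
\[
F_1(x)=F_0(x)+\gamma\sum_{h\in{\cal H}}\Lambda\Big(\frac{x-1}h\Big),
\]
where $\gamma>0$ and the finite set ${\cal H}\subset(0,\eta/2]$ are chosen below. Then $F_1(1)-F_0(1)=\gamma|{\cal H}|$. The function $F_1$ belongs to the class provided that $|F_1'-f_0|\le f_0$ and $F_1-F_0$ satisfies the H\"older conditions with constant $A/2$. For ${\cal H}=\{h\}$ and $\gamma\le ch^\beta$, both requirements hold if $c$ is small.

For $d=1$, (\ref{eq:nu}) gives $\nu_i(s)=s^{-3}F_i'(1/s)$. The choice ${\cal H}=\{\eta/2\}$, $\gamma=cT^{-1/2}$ completes the proof in this case.

$3^0$. {\em Sojourn densities for $d\geq2$.} By (\ref{eq:nu}),
\[
\nu_i(s)=2\kappa c_d\,s\int_0^{1/s}x^3(1-s^2x^2)^{\kappa-1}\,\rd F_i(x).
\]
The two densities agree for $s>s_1:=1/(1-\eta/2)$. For $0<s\le s_1$ put $y=|s-1|$. We claim that
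\begin{equation}\label{eq:dnu}
|\nu_1(s)-\nu_0(s)|\le C\gamma s\sum_{h\in{\cal H}}h^{\kappa-1}(1+y/h)^{-2}.
\end{equation}
Consider the contribution of one $h$, without the factor $\gamma$. It vanishes if $1/s\le1-h$. If $|1/s-1|\le2h$, it is at most $Ch^{-1}\int_0^{3h}u^{\kappa-1}\rd u\le Ch^{\kappa-1}$. If $1/s>1+2h$, then $1-sx\asymp y$ for $|x-1|\le h$. Integrating by parts $d+1$ times, we get the bound
\[
Csh^{d+1}y^{\kappa-d-2}=Csh^{\kappa-1}(h/y)^{d+2-\kappa}.
\]
This proves (\ref{eq:dnu}).

Next we bound $\nu_0$ from below on $(0,s_1]$. Restricting the integral to $x\in[1-2\eta,1-\eta]$ gives $\nu_0(s)\geq cs$. If $d=2$, $\beta\le1/2$ and $y<\eta/2$, restricting it to $2y\le1-x\le2\eta$ gives $\nu_0(s)\geq c\int_{2y}^{2\eta}u^{\beta-3/2}\rd u$. Thus for $d=2$
\begin{equation}\label{eq:nu0}
\nu_0(s)\geq cs\,y^{\beta-1/2}\quad(\beta<1/2),\qquad\nu_0(s)\geq cs\ln(e/y)\quad(\beta=1/2).
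\end{equation}

$4^0$. {\em Choice of parameters.} If $d\geq3$, take ${\cal H}=\{h_*\}$ and $\gamma=ch_*^\beta$. Then ${\cal I}\le Ch_*^{2\beta+d-2}\le C/T$ and $\gamma\asymp\phi_T$.

If $d=2$ and $\beta<1/2$, make the same choice. Again $\gamma\asymp\phi_T$, and by (\ref{eq:dnu}) and (\ref{eq:nu0})
\[
{\cal I}\le Ch_*^{2\beta-1}\int_0^\infty(1+y/h_*)^{-4}y^{1/2-\beta}\,\rd y\le Ch_*^{\beta+1/2}\le C/T .
\]

If $d=2$ and $\beta\geq1/2$, take $k=\lfloor\ln T/(8\ell+8)\rfloor$ and ${\cal H}=\{2^{-j}:k\le j<2k\}$. For $\gamma\le T^{-1/2}$, the function $F_1-F_0$ and its first $\ell+1$ derivatives tend to zero uniformly. So $F_1$ is in the class for large $T$. Summing in (\ref{eq:dnu}) gives
\[
|\nu_1(s)-\nu_0(s)|\le C\gamma s\min\{2^k,\ y^{-1/2},\ 2^{-3k/2}y^{-2}\}.
\]
The square of this minimum has integral $O(k)$ over $y\le2^{-k}$ and $O(1)$ over $y>2^{-k}$. For $\beta>1/2$ we get ${\cal I}\le C\gamma^2k$, and we take $\gamma=(kT)^{-1/2}$. For $\beta=1/2$, (\ref{eq:nu0}) gives $\nu_0\geq ck$ when $y\le2^{-k}$. Hence ${\cal I}\le C\gamma^2$, and we take $\gamma=T^{-1/2}$. In both cases $T{\cal I}\le C$ and $\gamma k\asymp\phi_T$. \epr

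\section{Proofs for Section~\ref{sec:br}}\label{sec:pbr}
\subsection{Proof of Theorem~\ref{th:br}}
The estimator is equivariant under changes of the units of length and time. So we may assume that $r=\sigma=1$, with $T$ replaced by $\sigma^2T/r^2$. Constants in this proof depend on $d$ only. By (\ref{eq:vt}), $\vartheta(t)\le Ct^{1/2}$ and $H(t)\le Ct^{-1/2}$.

$1^0$. Let $y_0=\vartheta^{-1}(2/3)$. Since $\Delta\le1$, we may assume that $T\geq2y_0$. Choose $j_0$ with $y_0\le t_{j_0}<2y_0$, and put
\[
{\cal M}=\sup_{j\geq j_0}|\hat\vartheta_j-\vartheta(t_j)| .
\]
Suppose that ${\cal M}\le\min\{1/6,(1-\vartheta(2y_0))/2\}$. Then $j_0\le\hat\jmath<\infty$, and both $\vartheta(t_{\hat\jmath})$ and $\hat\vartheta_{\hat\jmath}$ lie in a fixed compact subset of $(0,1)$. Hence $|\hat\sigma^2-1|\le C{\cal M}$. It follows that always $\Delta(\hat\sigma^2,1)\le C(1\wedge{\cal M})$.

The denominator of every $\hat\vartheta_j$ is at least $O_T=\int_0^{T/2}N(s)\rd s$. This is a sum of a nonnegative function over a Poisson process, with mean $\rho T/2$ and variance at most $\rho T\int_0^TH\le C\rho T^{3/2}$. The inequality $e^{-x}\le1-x+x^2/2$, $x\geq0$, gives $\bE e^{-z(O_T-\bE O_T)}\le\exp\{z^2{\rm var}(O_T)/2\}$ for $z>0$. So
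\[
\bP\{O_T<\rho T/4\}\le e^{-c\rho\sqrt T}\le C/(\rho^2T).
\]
Put $\Xi_t(s)=[N(s+t)-N(s)]^2-\vartheta(t)[N(s+t)+N(s)]$. Then
\begin{equation}\label{eq:brM}
\bE\,\Delta^2(\hat\sigma^2,1)\le\frac C{\rho^2T}+\frac C{\rho^2T^2}\sum_{j\geq j_0}\bE\Big|\int_0^{T-t_j}\Xi_{t_j}(s)\,\rd s\Big|^2 .
\end{equation}

$2^0$. Fix $t\le2y_0$ and write $\vartheta=\vartheta(t)$. The process $\Xi_t$ is stationary and centered. Write its integral as an integral over $u\in[0,t]$ of sums along the grids $u+t\bZ$. Minkowski's inequality gives
\begin{equation}\label{eq:brV}
\bE\Big|\int_0^{T-t}\Xi_t(s)\,\rd s\Big|^2\le2Tt\sum_{k\geq0}\big|{\rm cov}\{\Xi_t(0),\Xi_t(kt)\}\big| .
\end{equation}
Let $\mu$ be the intensity of the Poisson process of trajectories. For a trajectory $X$ put
\[
I_k={\bf 1}_B(X_{kt}),\qquad f_k=I_{k+1}-I_k,\qquad e_k=f_k^2-\vartheta(I_k+I_{k+1}).
\]
Both $f_k$ and $e_k$ have zero $\mu$--integral. By (\ref{eq:chaos}),
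\[
{\rm cov}\{\Xi_t(0),\Xi_t(kt)\}=\int e_0e_k\,\rd\mu+2\Big(\int f_0f_k\,\rd\mu\Big)^2 .
\]
For $k\geq1$ one has $\int f_0f_k\,\rd\mu=\rho[2H(kt)-H(kt-t)-H(kt+t)]$. These terms are nonpositive by convexity of $H$, and they sum to $-\rho\vartheta$. Hence $\sum_{k\geq0}(\int f_0f_k\,\rd\mu)^2\le C\rho^2$. Also $\int e_0^2\,\rd\mu\le C\rho$.

Let $g(x)=\bE[e_0\,|\,X_0=x]$, and let $P_t$ be the heat semigroup. The heat kernel is symmetric, and $e_0$ is symmetric in $(X_0,X_t)$. So the Markov property gives $\int e_0e_k\,\rd\mu=\lambda\int g\,P_{(k-1)t}g\,\rd x\geq0$ for $k\geq1$. By Plancherel's identity and $(1-e^{-x})^{-1}\le1+1/x$,
\[
\sum_{k\geq1}\int e_0e_k\,\rd\mu=\frac\lambda{(2\pi)^d}\int\frac{|\widehat g(\xi)|^2\,\rd\xi}{1-e^{-t\|\xi\|^2/2}}\le C\rho\int|\widehat g(\xi)|^2\Big(1+\frac1{t\|\xi\|^2}\Big)\rd\xi .
\]
We have $\int g=0$, $\int|g|\le C\vartheta$, and $|g|\le{\bf 1}_B+P_t{\bf 1}_B$. Therefore $\int g^2\le C\vartheta$ and $\int\|x\|^2|g(x)|\rd x\le C$. By the Cauchy--Schwarz inequality,
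\[
|\widehat g(\xi)|\le\|\xi\|\int\|x\||g(x)|\,\rd x\le C\vartheta^{1/2}\|\xi\| .
\]
We use this bound for $\|\xi\|\le1$, and the bound on $\int g^2$ for $\|\xi\|>1$. The result is
\[
\sum_{k\geq1}\int e_0e_k\,\rd\mu\le C\rho\vartheta/t\le C\rho t^{-1/2}.
\]

Thus the right hand side of (\ref{eq:brV}) is at most $C(\rho^2+\rho)Tt^{1/2}$. Since $\sum_{j\geq j_0}t_j^{1/2}\le C$, substitution in (\ref{eq:brM}) completes the proof. \epr

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bertoin, J. (1999). Subordinators: examples and applications. In {\em Lectures on Probability Theory and Statistics (Saint-Flour, 1997)}, Lecture Notes in Math. 1717, 1--91. Springer.
\item Bingham, N.~H. and Pitts, S.~M. (1999). Non-parametric estimation for the $M/G/\infty$ queue. {\em Ann. Inst. Statist. Math.} {\bf 51}, 71--97.
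\item Brillinger, D.~R. (1974). Cross-spectral analysis of processes with stationary increments including the stationary $G/G/\infty$ queue. {\em Ann. Probab.} {\bf 2}, 815--827.
\item Chandrasekhar, S. (1943). Stochastic problems in physics and astronomy. {\em Rev. Modern Phys.} {\bf 15}, 1--89.
\item Fitzsimmons, P.~J., Fristedt, B. and Shepp, L.~A. (1985). The set of real numbers left uncovered by random covering intervals. {\em Z. Wahrsch. Verw. Gebiete} {\bf 70}, 175--189.
\item Goldenshluger, A. (2016). Nonparametric estimation of the service time distribution in the $M/G/\infty$ queue. {\em Adv. in Appl. Probab.} {\bf 48}, 1117--1138.
\item Goldenshluger, A. (2018). The $M/G/\infty$ estimation problem revisited. {\em Bernoulli} {\bf 24}, 2531--2568.
\item Goldenshluger, A. and Jacobovic, R. (2024). Smoluchowski processes and nonparametric estimation of functionals of particle displacement distributions from count data. {\em Ann. Appl. Probab.} {\bf 34}, 1224--1270. arXiv:2108.06954.
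\item Golubev, G.~K. and Levit, B.~Y. (1998). Asymptotically efficient estimation in the Wicksell problem. {\em Ann. Statist.} {\bf 26}, 2407--2419.
\item Groeneboom, P. and Jongbloed, G. (1995). Isotonic estimation and rates of convergence in Wicksell's problem. {\em Ann. Statist.} {\bf 23}, 1518--1542.
\item Hall, P. and Park, J. (2004). Nonparametric inference about service time distribution from indirect measurements. {\em J. R. Stat. Soc. Ser. B} {\bf 66}, 861--875.
\item Jacobovic, R. and Kobzantsev, B. (2026). Nonparametric inference from possibly unstable $M/G/1$ workload observations. arXiv:2607.08472.
\item Kac, M. (1959). {\em Probability and Related Topics in Physical Sciences}. Interscience.
\item Last, G. and Penrose, M. (2017). {\em Lectures on the Poisson Process}. Cambridge University Press.
\item Mackay, E.~K.~R., Marbach, S., Sprinkle, B. and Thorneywork, A.~L. (2024). The Countoscope: measuring self and collective dynamics without trajectories. {\em Phys. Rev. X} {\bf 14}. arXiv:2311.00647.
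\item Tsybakov, A.~B. (2009). {\em Introduction to Nonparametric Estimation}. Springer.
\end{list}
\end{document}
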